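\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Gfr}{\mathfrak{G}}
\newcommand{\Hfr}{\mathfrak{H}}
\newcommand{\Bfr}{\mathfrak{B}}
\newcommand{\Ufr}{\mathfrak{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

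\title{Affine Bruhat--Tits group schemes over a regular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the smooth {\em affine} group scheme which interpolates given split Bruhat--Tits group schemes along the components of a divisor. It works over any regular noetherian base, in all characteristics. The main theorem of \cite{bp2} asserts that this group scheme exists and has connected fibres. We show that connectedness holds exactly under a condition on Weyl groups. The condition is automatic in types $A$ and $C$, but it can fail, for instance for $G_2$ over $\mathbb{A}^2_{\CC}$. The tools are the adjoint representation and the rigidity of tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be a split connected reductive group scheme over $\ZZ$, with split maximal torus $T$, root system $\Phi$ and Weyl group $W$. Fix positive roots $\Phi^+$ and parametrizations $u_a\colon \mathbb{G}_a\to U_a$ of the root groups, each pair $u_{\pm a}$ coming from a homomorphism $\SL_2\to G$. Put $\tilde\Phi:=\Phi\cup\{0\}$. A function $f\colon\tilde\Phi\to\RR$ is {\em concave} if
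\[
f\Big(\sum a_j\Big)\le \sum f(a_j)
\]
whenever the $a_j$ and their sum lie in $\tilde\Phi$. We always assume that $f(0)=0$.

Over a complete discrete valuation ring $\cO$ with uniformizer $z$, Bruhat and Tits \cite{bt2} attach to $f$ a smooth affine model $\Gfr_f$ of $G$ with connected fibres. It has a {\em big cell}, an open subscheme which is the product of $T$ and of the root group schemes with points $u_a(z^{\lceil f(a)\rceil}\cO)$.

Bases of higher dimension are considered in \cite[3.9.4]{bt2}. Over such a base the schematic closure of $G$ in a representation need not be flat \cite[3.2.15]{bt2}. One obtains a group scheme by passing to an open subscheme, but its affineness is then unclear. Balaji and Pandey constructed quasi-affine group schemes for tuples of concave functions, and asked which of them are affine \cite[\S1.3]{bp}.

We take the setting of their sequel \cite{bp2}, with a more general base. Let $X$ be a regular noetherian scheme. Treating its components separately, we assume it integral, with function field $F$. Let $D_0,\dots,D_n$ be distinct prime divisors with generic points $\zeta_i$, and set
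\[
D:=\bigcup_i D_i,\qquad X_o:=X\setminus D,\qquad X_i:=\Spec\hat\cO_{X,\zeta_i}.
\]
Then $X_o\times_XX_i=\Spec K_i$ for a field $K_i$ with a normalized discrete valuation $v_i$. A {\em datum} consists of concave functions $f_i$ and elements $t_i\in T(K_i)$, for $0\le i\le n$. For $a\in\tilde\Phi$ put
\begin{equation}\label{La}
g_i(a):=\lceil f_i(a)\rceil+v_i(a(t_i)),\qquad \cL_a:=\cO_X\Big(-\sum_i g_i(a)D_i\Big)\subset F .
\end{equation}
The $g_i$ are again concave. For $a\in\Phi$, let $\Ufr_a$ be the vector group with sheaf of sections $\cL_a$, identified over $X_o$ with $U_a$ by means of $u_a$. Order the roots in any way and define the $X$-schemes
\begin{equation}\label{cell}
\Ufr^{\pm}:=\prod_{a\in\pm\Phi^+}\Ufr_a,\qquad \Bfr:=\Ufr^-\times\Ufr^+\times T .
\end{equation}
Multiplication identifies $\Bfr|_{X_o}$ with the big cell of $G\times X_o$. A smooth $X$-group scheme $\Gfr$ {\em interpolates} the datum if
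\begin{enumerate}
\item it is given with an identification $\Gfr|_{X_o}=G\times X_o$;
\item for each $i$, the automorphism $\Int(t_i)$ of $G_{K_i}$ extends to an isomorphism $\Gfr_{f_i}\simeq\Gfr|_{X_i}$;
\item the inclusion of $\Bfr|_{X_o}$ extends to an open immersion $\Bfr\to\Gfr$.
\end{enumerate}

The main theorem of \cite{bp2}, Theorem 1.2 there, concerns a normal crossing divisor on a smooth quasi-projective scheme over a perfect field, subject to tameness assumptions. It asserts that every datum is interpolated by a unique smooth group scheme which is {\em affine} and has {\em connected fibres}.

{\em As stated, this is false}: Example \ref{G2} is a counterexample over $\mathbb{A}^2_\CC$. We prove that each of the two properties can always be achieved, and we determine when they can be achieved together. In particular, we prove the assertion of \cite{bp2} in every case in which it is true.

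For $\Psi\subset\Phi$, let $W(\Psi)$ be the group generated by the reflections $s_a$, $a\in\Psi$. For $x\in X$ put
\begin{equation}\label{Phix}
\begin{gathered}
\Phi_i:=\{a\in\Phi\mid \lceil f_i(a)\rceil+\lceil f_i(-a)\rceil=0\},\\
\Phi_x:=\bigcap_{i\,:\,x\in D_i}\Phi_i,\qquad W_x:=\bigcap_{i\,:\,x\in D_i}W(\Phi_i),
\end{gathered}
\end{equation}
with $\Phi_x=\Phi$ and $W_x=W$ for $x\in X_o$. Clearly $W(\Phi_x)\subset W_x$.

\begin{thm}\label{mt}
Let $\{(D_i,f_i,t_i)\}$ be any datum on a regular noetherian scheme $X$.
\begin{enumerate}
\item[a)] Up to isomorphism, there is a unique smooth group scheme $\Gfr$, {\em affine} over $X$, which interpolates the datum. It is already determined by {\rm(1)} and {\rm(2)}.
\item[b)] Up to isomorphism, its neutral component $\Gfr^0$ is the unique smooth group scheme with {\em connected fibres} which interpolates the datum.
\item[c)] The geometric fibre of $\Gfr$ at $x$ has $[W_x:W(\Phi_x)]$ connected components.
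\end{enumerate}
Consequently, the datum is interpolated by a smooth affine group scheme with connected fibres, necessarily unique, if and only if
\begin{equation}\label{W}
W_x=W(\Phi_x)\quad\text{for all }x\in X.
\end{equation}
\end{thm}

Condition \eqref{W} only concerns points lying on at least two of the $D_i$. It holds for all data if and only if every simple factor of $G$ has type $A$ or $C$ (Proposition \ref{types}).

The argument of \cite{bp2} starts from the parahoric case, which is obtained in \cite{bp} from ramified covers. It continues with iterated dilatations in the manner of J.-K.~Yu \cite{yu}, Levi decompositions and an induction on $\dim X$. We use none of these, and no result of \cite{bp} or \cite{bp2}. Our proof rests on one observation. The closure $Z$ of $G$ in the adjoint representation is affine, but its fibres may have unwanted connected components. A torus is connected, so a homomorphism from $T$ into $Z$ never meets them. Such homomorphisms therefore form an affine scheme which, by rigidity, is also smooth. We obtain $\Gfr$ as a $T$-torsor over the complement of a divisor in one component of this scheme.

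Several ingredients have earlier sources. Section \ref{closure} is the method of \cite[\S2.2]{bt2}, also used in \cite{bp}, applied to the adjoint representation. Schemes of homomorphisms from a torus go back to Grothendieck \cite[XI]{sga3} and Raynaud \cite[IX.2.6]{raynaud}; see Cotner \cite{cotner} for general affineness statements. We prove directly the easy case that we need. For one divisor on certain two-dimensional bases, affineness is due to Pappas--Zhu \cite{pz} and Louren\c{c}o \cite{lou}, who also treat non-split groups. The proof in \cite{lou} is the closest to ours: there the affine hull is smooth by a theorem of Raynaud, and extra components are excluded by means of Iwahori--Weyl groups. Example \ref{G2} rests on the classical fact that two commuting semisimple elements of a simply connected group can have a disconnected centralizer; see \cite{steinberg}.

\subsubsection*{Layout}
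In \S\ref{closure} and \S\ref{tori} the group $G$ is adjoint, and we construct a smooth affine model of $G/T$. Parts a) and b) of the theorem follow in \S\ref{proofab}, for all $G$. Part c) is proved in \S\ref{components}, and \S\ref{when} examines condition \eqref{W}. The classical results that we quote are stated in the appendix.

\section{The schematic closure in the adjoint representation}\label{closure}

We begin with an elementary lemma (cf.\ \cite[1.2.14]{bt2}).

\begin{lem}\label{iso}
Let $\varphi$ be a homomorphism between smooth $X$-group schemes with connected fibres. If $\varphi$ is an open immersion on an open neighbourhood $B$ of the unit section, then $\varphi$ is an isomorphism.
\end{lem}

\begin{proof}
It suffices to check this on geometric fibres. There $\varphi$ is \'etale, and it is surjective because its image is an open subgroup. If $g$ lies in the kernel, the dense open sets $B$ and $gB$ meet, and injectivity on $B$ gives $g=1$.
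\end{proof}

{\em Until the end of \S\ref{tori} we assume that $G$ is adjoint.} Write $\Lie G=\mathfrak t\oplus\bigoplus_a\ZZ e_a$, where $e_a=du_a(1)$, and consider the vector bundle
\begin{equation}\label{M}
M:=(\mathfrak t\otimes\cO_X)\oplus\bigoplus_{a\in\Phi}\cL_ae_a .
\end{equation}
We have $\Ad(u_a(\xi))=\sum_{m\ge0}\xi^mE_{a,m}$, where $E_{a,m}$ is an endomorphism of $\Lie G$ which shifts weights by $ma$. By concavity, $\cL_a^m\cL_b\subset\cL_{b+ma}$ whenever $b$ and $b+ma$ lie in $\tilde\Phi$. Hence $\Ad$ extends to homomorphisms $\Ufr_a\to\GL(M)$. Multiplying these and the action of $T$, we get a morphism $j\colon\Bfr\to\GL(M)$. Let
\begin{equation}\label{Z}
Z:=\text{the schematic closure of }\Ad(G_F)\text{ in }\GL(M).
\end{equation}

\begin{lem}\label{open}
The morphism $j$ identifies $\Bfr$ with an open subscheme of $Z$. For any $X$-scheme $S$, an element of $Z(S)$ which centralizes $T_S$ lies in $T(S)$.
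\end{lem}

\begin{proof}
Grade $M$ by the height of roots. Let $V^0\subset\GL(M)$ be the block diagonal subgroup, and let $V^+$ and $V^-$ be the block unipotent subgroups which raise and lower the height. Multiplication identifies $V^-\times V^+\times V^0$ with an open subscheme $\cC$ of $\GL(M)$, and $j$ is the product of three morphisms $\Ufr^\pm\to V^\pm$ and $T\to V^0$.

These three are closed immersions. For $T$ this holds because the roots generate the character group. For $\Ufr^+$, choose local generators $z_b$ of the $\cL_b$, and write a point as $u=\prod_{b>0}u_b(z_by_b)$. Since $G$ is adjoint, each root $a>0$ belongs to a basis of the character group, so there is $h_a\in\mathfrak t$ with $da(h_a)=1$. The coefficient of $z_ae_a$ in $\Ad(u)h_a$ is
\[
-y_a+(\text{a polynomial over $\cO_X$ in the $y_b$ with $b$ of smaller height than $a$}).
\]
By induction on the height, these matrix coefficients generate the coordinate ring of $\Ufr^+$. The same argument applies to $\Ufr^-$. Thus $\Bfr$ is an integral closed subscheme of $\cC$ which dominates $X$.

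Next, $\cC$ is stable under $V^-$ on the left and under $V^+V^0$ on the right. Every element of $\cC$ has an invertible diagonal block on $\bigoplus_{a>0}\cL_ae_a$, and a representative of $w\in W$ has this property only if $w=1$. By the Bruhat decomposition, $Z_F\cap\cC_F=\Bfr_F$. Taking closures in $\cC$ gives $Z\cap\cC=\Bfr$.

Finally, an element of $Z(S)$ which centralizes $T_S$ preserves the weight spaces, so it lies in $Z\cap V^0=\Bfr\cap V^0=T$.
\end{proof}

\begin{prop}\label{H}
There is an open subscheme $\Hfr\subset Z$ containing $\Bfr$ which is a smooth subgroup scheme of $\GL(M)$. Each geometric fibre of $\Hfr$ is a connected component of the corresponding fibre of $Z$. Moreover $\Ad$ identifies $G\times X_o$ with $\Hfr|_{X_o}$.
\end{prop}

\begin{proof}
As $\Bfr$ is flat over $X$, the generic fibre of $\Bfr\times_XZ$ is schematically dense. Hence $(b,z)\mapsto b^{\pm1}z$ maps $\Bfr\times_XZ$ into $Z$, and $(b,z)\mapsto(b,bz)$ is an automorphism of $\Bfr\times_XZ$. The multiplication $\Bfr\times_X\Bfr\to Z$ is the composite of an open immersion, this automorphism and the second projection, so it is smooth. Let $\Hfr$ be its image. It is open in $Z$ and smooth over $X$.

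Let $\Spec\kappa\to X$ be a geometric point. The subgroup $P$ of $\GL(M_\kappa)$ generated by $\Bfr(\kappa)$ is closed and connected, and by the above it is contained in $Z(\kappa)$. So $\Bfr(\kappa)$ is open and dense in $P$, whence $P=\Bfr(\kappa)\Bfr(\kappa)=\Hfr(\kappa)$. Thus $\Hfr_\kappa$ is connected, open and closed in $Z_\kappa$.

The morphism $(g,h)\mapsto gh^{-1}$ maps $\Hfr\times_X\Hfr$ into $Z$, by flatness. It maps geometric points into the open subscheme $\Hfr$, so it factors through $\Hfr$. Hence $\Hfr$ is a subgroup scheme. Likewise $\Ad$ maps $G\times X_o$ into $Z$ by flatness, and into $\Hfr$ by connectedness. Lemma \ref{iso}, applied over $X_o$, gives the last assertion.
\end{proof}

\section{A smooth affine model of $G/T$}\label{tori}

For an $X$-scheme $S$, let $\cY(S)$ be the set of homomorphisms $T_S\to\Hfr_S$ for which all the weights of $T_S$ on $M_S$ lie in $\tilde\Phi$.

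\begin{lem}\label{affine}
The functor $\cY$ is represented by a scheme which is affine and of finite type over $X$.
\end{lem}

\begin{proof}
A homomorphism $T_S\to\GL(M)_S$ with weights in $\tilde\Phi$ has the form $t\mapsto\sum_{a\in\tilde\Phi}a(t)p_a$ for a unique family of orthogonal idempotents $p_a$ with sum $1$. Such families form a closed subscheme of a vector bundle over $X$. The condition that the homomorphism factors through $Z$ is closed: pull back the local equations of $Z$, expand them in the characters of $T$, and equate the coefficients to zero.

A homomorphism which factors through $Z$ automatically factors through the open subscheme $\Hfr$. Indeed, on each geometric fibre its image is connected and contains $1$, so Proposition \ref{H} applies.
\end{proof}

Let $\Sigma$ be the set of endomorphisms $\sigma$ of $T$ such that $a\circ\sigma\in\tilde\Phi$ for all $a\in\Phi$. It contains $W$. Each $\sigma\in\Sigma$, followed by the inclusion of $T$ in $\Hfr$, is a section of $\cY$. Consider its orbit map and its orbit,
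\begin{equation}\label{orbit}
\pi_\sigma\colon\Hfr\to\cY,\quad g\mapsto\Int(g)\circ\sigma,\qquad Y_\sigma:=\pi_\sigma(\Hfr).
\end{equation}

\begin{prop}\label{Y}
Each $Y_\sigma$ is open in $\cY$, and $\pi_1\colon\Hfr\to Y_1$ is a $T$-torsor. The union
\[
Y:=\bigcup_{w\in W}Y_w
\]
is smooth and affine over $X$, and $Y|_{X_o}=Y_1|_{X_o}=(G/T)\times X_o$.
\end{prop}

\begin{proof}
We first show that $\pi_\sigma$ is smooth. Let $S$ be an affine scheme over $X$, and let $S_0\subset S$ be defined by an ideal of square zero. Let $y\in\cY(S)$ and $g_0\in\Hfr(S_0)$ satisfy $\pi_\sigma(g_0)=y|_{S_0}$. Lift $g_0$ to $g\in\Hfr(S)$. By the rigidity of tori (Theorem \ref{rigid}), there is $g'\in\Hfr(S)$, trivial on $S_0$, with $y=\Int(g')\circ\pi_\sigma(g)$. Then $g'g$ is a lift of $g_0$ above $y$, as required.

It follows that $Y_\sigma$ is open in $\cY$ and smooth over $X$. The stabilizer of the section $1$ is $T$ by Lemma \ref{open}, so $\pi_1$ is a $T$-torsor. Every $w\in W$ is represented in $G(\ZZ)$, so $Y_w$ and $Y_1$ agree over $X_o$.

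By Lemma \ref{affine}, it remains to show that $Y$ is closed in $\cY$. In a geometric fibre $\Hfr_\kappa$ the torus $T_\kappa$ is its own centralizer, hence is maximal. Therefore every homomorphism $T_\kappa\to\Hfr_\kappa$ is conjugate to an endomorphism of $T_\kappa$. This means that the $Y_\sigma$, $\sigma\in\Sigma$, cover $\cY$.

Suppose that $Y_\sigma$ meets $Y_w$ for some $w\in W$. The intersection is flat over $X$, so it meets the generic fibre. Thus $\sigma=\Int(g)\circ w$ for some $g\in G(\bar F)$. This $g$ normalizes $T$, and so $\sigma\in W$. Hence $\cY\setminus Y$ is the union of the open sets $Y_\sigma$ with $\sigma\notin W$.
\end{proof}

\section{Proof of Theorem \ref{mt} a) and b)}\label{proofab}

We shall use the following form of Hartogs' principle.

\begin{lem}\label{extend}
Let $P$ be smooth over $X$ and let $Q$ be affine over $X$. Let $\varphi\colon P|_{X_o}\to Q|_{X_o}$ be an $X_o$-morphism such that each $\varphi_{K_i}$ extends to $P|_{X_i}\to Q|_{X_i}$. Then $\varphi$ extends uniquely to $P\to Q$.
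\end{lem}

\begin{proof}
We may assume that $X$, and hence $Q$, is affine. Let $h$ be a function on $Q$. As $P$ is normal, it suffices to show that $\varphi^*h$ is regular at each point $p$ of codimension one lying over $D$. By flatness $p$ lies over some $\zeta_i$. Choose $p'\in P|_{X_i}$ above $p$. The function is regular at $p'$, and $\cO_p\to\cO_{p'}$ is faithfully flat, so it is regular at $p$.
\end{proof}

Now let $G$ be any split connected reductive group. Apply \S\ref{closure} and \S\ref{tori} to $G_{\ad}$, with the same line bundles $\cL_a$. This gives $\Bfr_{\ad}\subset\Hfr$ and $Y_1\subset Y$. Note that $G/T=G_{\ad}/T_{\ad}$.

\subsubsection*{Step 1: {\bf Removing a divisor}}
The open subscheme $Y_1$ is dense in $Y$. Let $\Delta$ be the union of those irreducible components of $Y\setminus Y_1$ which have codimension one in $Y$, and put
\begin{equation}\label{Yprime}
Y':=Y\setminus\Delta .
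\end{equation}
Since $Y$ is regular, $\Delta$ is a Cartier divisor. So $Y'$ is smooth and {\em affine} over $X$, and $Y'\setminus Y_1$ has codimension at least two.

Let $C\simeq\Ufr^-\times\Ufr^+$ be the image of $\Bfr_{\ad}$ under the torsor $\pi_1$. It is open in $Y_1$ and dense in each fibre of $Y_1\to X$. Put $Y'':=Y_1|_{X_o}\cup C$. The set $Y_1\setminus Y''$ lies over $D$ and is nowhere dense in each fibre. Hence $Y'\setminus Y''$ also has codimension at least two.

\subsubsection*{Step 2: {\bf The scheme $\Gfr$}}
The $T$-torsors
\[
G\times X_o\to Y_1|_{X_o}\qquad\text{and}\qquad\Bfr\to C
\]
both restrict to $\Bfr|_{X_o}$ over the intersection $C|_{X_o}$ of their bases. They glue to a $T$-torsor
\begin{equation}\label{E}
E:=(G\times X_o)\cup\Bfr\longrightarrow Y''.
\end{equation}
A torsor under a split torus is a tuple of line bundles, and line bundles extend from open subschemes of the regular scheme $Y'$. So \eqref{E} extends to a $T$-torsor $\Gfr\to Y'$. The scheme $\Gfr$ is smooth and affine over $X$. It equals $G\times X_o$ over $X_o$, and it contains $E$ as an open subscheme whose complement has codimension at least two.

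\subsubsection*{Step 3: {\bf The restriction to $X_i$}}
Identify the generic fibre of $\Gfr_{f_i}$ with $G_{K_i}$ through $\Int(t_i)$. By \eqref{La}, its big cell becomes $\Bfr|_{X_i}$. Thus $E|_{X_i}=G_{K_i}\cup\Bfr|_{X_i}$ is open in $\Gfr_{f_i}$. Its complement has codimension at least two, because the closed fibre of $\Gfr_{f_i}$ is connected. The complement of $E|_{X_i}$ in $\Gfr|_{X_i}$ also has codimension at least two, because $X_i\to X$ is flat. Both ambient schemes are normal and affine, so
\[
\Gfr_{f_i}\simeq\Spec\Gamma(E|_{X_i},\cO)\simeq\Gfr|_{X_i}.
\]

\subsubsection*{Step 4: {\bf The group law and uniqueness}}
By Step 3 and Lemma \ref{extend}, the multiplication, inverse and unit of $G\times X_o$ extend to $\Gfr$. The group axioms hold by density. Thus $\Gfr$ interpolates the datum. If $\Gfr'$ is another smooth affine group scheme satisfying (1) and (2), then Lemma \ref{extend} extends the identity of $G\times X_o$ to mutually inverse homomorphisms between $\Gfr$ and $\Gfr'$. This proves a).

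The open subgroup scheme $\Gfr^0$ contains $E$ and agrees with $\Gfr$ over each $X_i$, so it interpolates the datum too. Let $\Gfr'$ be any smooth group scheme with connected fibres which does so. Lemma \ref{extend} gives a morphism $\Gfr'\to\Gfr$. By density it is a homomorphism and is the identity on $\Bfr$. It factors through $\Gfr^0$, and $\Gfr'\simeq\Gfr^0$ by Lemma \ref{iso}. This proves b). \qed

\begin{rem}
The big cell has the usual further properties. By the uniqueness in a), condition (3) holds in $\Gfr$ for every choice of $\Phi^+$ and of the ordering. The immersions of $T$ and of the $\Ufr_a$ are homomorphisms, by density. They are also closed. For $T$ this is Theorem \ref{rigid}. For $\Ufr^\pm$, and hence for the $\Ufr_a$, note that $\Ad\colon E\to\GL(M)$ extends to $\Gfr$ by normality, and that $\Ufr^\pm\to\GL(M)$ is a closed immersion.
\end{rem}

\section{Proof of Theorem \ref{mt} c)}\label{components}

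Fix a geometric point $\Spec\kappa\to X$ with image $x$.

\begin{lem}\label{weyl}
The normalizer of $T_{\ad}$ in $\Hfr(\kappa)$ acts on $T_{\ad}$ through the group $W(\Phi_x)$, and every element of this group occurs.
\end{lem}

\begin{proof}
Let $W'$ be the group of automorphisms induced by the normalizer. Let $R$ be the quotient of $\Hfr_\kappa$ by its unipotent radical. Then $T_{\ad}$ is a maximal torus of $R$, and $W'$ is contained in the Weyl group of $R$. Note that $\cL_a\cL_{-a}$ is an ideal of $\cO_X$, and that it is the unit ideal at $x$ exactly when $a\in\Phi_x$.

Suppose that $a\in\Phi_x$, and let $z$ generate $\cL_a$ near $x$. Then $u_a(z)u_{-a}(-z^{-1})u_a(z)$ is a local section of $\Hfr$. It acts on $T_{\ad}$ by $s_a$, since it does so generically. Hence $W(\Phi_x)\subset W'$.

Suppose that $a\notin\Phi_x$. The $\SL_2$ identity
\[
u_a(\xi)\,u_{-a}(\eta)=u_{-a}\Big(\frac{\eta}{1+\xi\eta}\Big)\,a^\vee(1+\xi\eta)\,u_a\Big(\frac{\xi}{1+\xi\eta}\Big)
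\]
holds in $\Hfr$, by density, on the open subscheme of $\Ufr_a\times_X\Ufr_{-a}$ where $1+\xi\eta$ is invertible. The regular function $\xi\eta$ vanishes on the fibre at $x$, so $\Ufr_{a,\kappa}$ and $\Ufr_{-a,\kappa}$ commute. Now $\Lie\Hfr_\kappa$ is the direct sum of $\Lie T_{\ad,\kappa}$ and the lines $\Lie\Ufr_{b,\kappa}$, $b\in\Phi$. If $a$ were a root of $R$, the groups $\Ufr_{\pm a,\kappa}$ would therefore map onto two opposite root groups of $R$, which do not commute.

Thus every root $a$ of $R$ lies in $\Phi_x$. The corresponding reflection of $R$ is $s_a$, since both are reflections which send $a$ to $-a$ and both belong to the finite Weyl group of $R$. These reflections generate that Weyl group, so $W'\subset W(\Phi_x)$.
\end{proof}

The fibre $Y_\kappa$ is the union of the $\Hfr_\kappa$-orbits $Y_{w,\kappa}$, which are open and irreducible. Two orbits are equal or disjoint, and Lemma \ref{weyl} gives
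\begin{equation}\label{cosets}
Y_{w,\kappa}=Y_{w',\kappa}\iff W(\Phi_x)\,w=W(\Phi_x)\,w'.
\end{equation}
We now determine which orbits survive in $Y'$. The morphism $Y_w\to X$ is smooth with irreducible fibres, and $Y_w\setminus Y_1$ lies over $D$. Apply \eqref{cosets} at the points $\zeta_i$. It shows that the points of codimension one of $Y_w$ outside $Y_1$ are the generic points of the fibres over those $\zeta_i$ for which $w\notin W(\Phi_i)$. By flatness, the closure of such a point in $Y_w$ is $Y_w|_{D_i}$. As $Y_w$ is open in $Y$, we obtain
\[
\Delta\cap Y_w=\bigcup_{i\,:\,w\notin W(\Phi_i)}Y_w|_{D_i}.
\]
Hence $Y'_\kappa$ is the union of the $Y_{w,\kappa}$ with $w\in W_x$. By \eqref{cosets} it has $[W_x:W(\Phi_x)]$ connected components. So does $\Gfr_\kappa$, which is a $T$-torsor over it. This proves c), and the last assertion of the theorem follows from a) and c). \qed

\section{When the fibres are connected}\label{when}

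\begin{ex}\label{G2}
Let $X=\mathbb{A}^2_\CC$, let $D_0$ and $D_1$ be the coordinate axes, and let $t_0=t_1=1$. Let $G$ have type $G_2$, with short simple root $\alpha$ and long simple root $\beta$. Define $f_0,f_1\colon\tilde\Phi\to\{0,1\}$ by
\[
f_i(m_0\alpha+m_1\beta)\equiv m_i\pmod 2 .
\]
These functions are concave, since an odd sum has an odd term. They are non-negative, so the identity of $G_{K_i}$ extends to $\Gfr_{f_i}\to G\times X_i$. Thus all the hypotheses of \cite[Theorem 1.2]{bp2} hold, with $\theta_i=0$ and $d_i=1$ in the notation used there. We have
\[
\Phi_0=\{\pm\beta,\ \pm(2\alpha+\beta)\},\qquad\Phi_1=\{\pm\alpha,\ \pm(3\alpha+2\beta)\}.
\]
Each consists of two orthogonal pairs of roots, so $-1\in W(\Phi_0)\cap W(\Phi_1)$. But $\Phi_0\cap\Phi_1=\emptyset$, so \eqref{W} fails at the origin. {\em No smooth affine group scheme with connected fibres interpolates this datum.}

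Here is a direct verification, which uses only Lemma \ref{extend}. Let $H_i\subset G_\CC$ be the connected reductive subgroup containing $T$ with root system $\Phi_i$. The neutral component of $H_0\cap H_1$ is $T$, as one sees on Lie algebras. Let $\nu\in G(\CC)$ represent $-1\in W$. For each $i$, it lies in the group generated by $T(\CC)$ and the $U_a(\CC)$, $a\in\Phi_i$. So it belongs both to $H_i(\CC)$ and to $\Gfr_{f_i}(X_i)$.

Let $\Gfr$ be any smooth affine group scheme satisfying (1) and (2). By Lemma \ref{extend}, $\nu$ extends to a section of $\Gfr$, and the identity of $G\times X_o$ extends to $p\colon\Gfr\to G\times X$. Over $\zeta_i$, the morphism $p$ sends the big cell of $\Gfr_{f_i}$ into $H_i$. By density it sends all of $\Gfr|_{D_i}$ into $H_i\times D_i$. So the image of the fibre at the origin lies in $H_0\cap H_1$. This image contains both $1$ and $\nu\notin T$. The fibre is therefore disconnected.
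\end{ex}

\begin{rem}
The example affects the argument of \cite{bp2} in two places. First, dilate $G\times X$ along $H_0\times D_0$, restrict to $D_1$, and take the schematic closure of $H_1\times\zeta_1$. This closure contains the section $\nu$, and its fibre at the origin maps into $H_0\cap H_1$. So its neutral component is not closed, contrary to what is used in \cite[\S5]{bp2}.

Secondly, let $\theta_0,\theta_1$ be the halves of the two fundamental coweights. The {\em parahoric} functions $a\mapsto\lceil-a(\theta_i)\rceil$ have the same $\Phi_0$ and $\Phi_1$ as above. Hence the parahoric case, stated in \cite[Theorem 1.3]{bp} and used in \cite[\S3]{bp2}, also requires \eqref{W}.
\end{rem}

Call a subset of $\Phi$ a {\em Levi subsystem} if it is the set of roots vanishing on some real cocharacter of $T$.

\begin{prop}\label{types}
\leavevmode
\begin{enumerate}
\item[a)] If all but at most one of the $\Phi_i$ with $x\in D_i$ are Levi subsystems, then $W_x=W(\Phi_x)$.
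\item[b)] Condition \eqref{W} holds for all $X$ and all data if and only if every irreducible component of $\Phi$ has type $A$ or $C$ (including $B_2=C_2$).
\end{enumerate}
\end{prop}

\begin{proof}
The function $a\mapsto g_i(a)+g_i(-a)$ is concave, even and non-negative. So its set of zeros $\Phi_i$ is a closed symmetric subset of $\Phi$, and so is any intersection of the $\Phi_i$. Let $\Psi$ be any closed symmetric subset.

a) Let $\Lambda$ be the Levi subsystem defined by $\lambda$. The group $W(\Psi)\cap W(\Lambda)$ fixes $\lambda$, so it equals $W(\Psi\cap\Lambda)$ by Theorem \ref{roots}. Now intersect the Levi subsystems one at a time.

b) We may assume that $\Phi$ is irreducible. In the usual coordinates, $\tilde\Phi$ is the set of differences of elements of $\{\epsilon_j\}$ in type $A$, and of $\{\pm\epsilon_j\}$ in type $C$. Call two such elements equivalent if their difference lies in $\Psi\cup\{0\}$. This is an equivalence relation because $\Psi$ is closed and symmetric. A class stable under $-1$ contributes a factor of type $C$ to $\Psi$. Any other class, taken up to sign, contributes a factor of type $A$. Hence $W(\Psi)$ is the group of all $w\in W$ which preserve each class. This description is compatible with intersections, which gives \eqref{W}.

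Every other irreducible root system has a Levi subsystem of type $G_2$, $B_3$ or $D_4$. In $G_2$ take the $\Phi_0$ and $\Phi_1$ of Example \ref{G2}. In the other two cases take
\begin{align*}
B_3:&\quad\Phi_0=\{\pm\epsilon_1\pm\epsilon_2,\ \pm\epsilon_3\},&&\Phi_1=\{\pm\epsilon_2\pm\epsilon_3,\ \pm\epsilon_1\},\\
D_4:&\quad\Phi_0=\{\pm\epsilon_1\pm\epsilon_2,\ \pm\epsilon_3\pm\epsilon_4\},&&\Phi_1=\{\pm\epsilon_1\pm\epsilon_3,\ \pm\epsilon_2\pm\epsilon_4\}.
\end{align*}
In each case $\Phi_0$ and $\Phi_1$ are closed, symmetric and disjoint, and both Weyl groups contain the element $-1$ of the Weyl group of the Levi subsystem. Let $f_i$ be $0$ on $\Phi_i\cup\{0\}$ and $1$ elsewhere. It is concave because $\Phi\cap\ZZ\Phi_i=\Phi_i$ (Theorem \ref{roots}). The resulting datum on $\mathbb{A}^2$ violates \eqref{W}.
\end{proof}

\appendix
\section{Classical results quoted in the text}

The first statement is all that we use about the group schemes which occur in the datum.

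\begin{thm}[{\cite[4.6.2]{bt2}}]
Over a complete discrete valuation ring $\cO$ with uniformizer $z$, the group scheme $\Gfr_f$ is a smooth affine model of $G$ with connected fibres. The product morphism $\prod_{a<0}\Ufr_a\times\prod_{a>0}\Ufr_a\times T\to\Gfr_f$ is an open immersion, where $\Ufr_a$ is the model of $U_a$ given by the module $z^{\lceil f(a)\rceil}\cO$.
\end{thm}

The torus is usually written in the middle. This makes no difference, as it normalizes each $\Ufr_a$.

\begin{thm}[{\cite[IX, 3.2, 3.6 and 2.5]{sga3}}]\label{rigid}
Let $S$ be an affine scheme, $H$ a smooth $S$-group scheme and $T$ a split $S$-torus. Let $S_0\subset S$ be defined by an ideal of square zero. Two homomorphisms $T\to H$ which agree over $S_0$ are conjugate by an element of $\ker(H(S)\to H(S_0))$. If $H$ is affine, a homomorphism $T\to H$ which is a monomorphism is a closed immersion.
\end{thm}

\begin{thm}[{\cite[1.3, 2.2, 11.3]{borel}}]
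Let $P$ be a linear algebraic group over an algebraically closed field. The subgroup generated by an irreducible locally closed subset containing $1$ is closed and connected. If $P$ is connected, it is the product of any two dense open subsets, and its maximal tori are conjugate.
\end{thm}

We also use the root groups, the Weyl group and the Bruhat decomposition of a reductive group, as in \cite[\S\S13--14]{borel}.

\begin{thm}[{\cite[17.7.7, 17.9.5]{ega4}, \cite[VI$_B$, 3.10]{sga3}}]
Let $P\to Q$ be a morphism of schemes locally of finite presentation over $S$, with $P$ smooth over $S$. If it is smooth and surjective, then $Q$ is smooth over $S$. If it is an isomorphism on all geometric fibres, it is an isomorphism. The neutral components of the fibres of a smooth group scheme form an open subgroup scheme.
\end{thm}

\begin{thm}[{\cite[V, \S3.3 and VI, \S1.7]{bourbaki}}]\label{roots}
A closed symmetric subset $\Psi\subset\Phi$ is a root system in its span, and $\Phi\cap\ZZ\Psi=\Psi$. The stabilizer in $W(\Psi)$ of a real cocharacter $\lambda$ is generated by the $s_a$ with $a\in\Psi$ and $a(\lambda)=0$.
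\end{thm}

\section*{Index of notation}
\begin{center}
\begin{tabular}{ll}
\hline
Notation & Defined in\\
\hline
$g_i,\ \cL_a$ & \eqref{La}\\
$\Ufr^\pm,\ \Bfr$ & \eqref{cell}\\
$\Phi_i,\ \Phi_x,\ W_x$ & \eqref{Phix}\\
$M,\ Z$ & \eqref{M}, \eqref{Z}\\
$\Hfr$ & Proposition \ref{H}\\
$\cY,\ Y_\sigma,\ Y$ & \S\ref{tori}\\
$\Delta,\ Y',\ E$ & \eqref{Yprime}, \eqref{E}\\
\hline
\end{tabular}
\end{center}

\end{document}
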